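\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\begin{document}

{\large\bfseries Real roots for non-crossing permutations on surfaces of any genus}

\emph{Counting the non-crossing permutations of a disc by their number of cycles produces the Narayana polynomials, all of whose zeros are real. Coulter, Do and Moskovsky conjectured that the zeros stay real on a surface with any genus and any number of boundary components. We prove this in every genus for one boundary component, and for any number of boundary components in genus zero. On an arbitrary fixed surface, we prove it whenever one boundary component carries a large enough share of the marked points, and we show that the number of non-real zeros is always bounded independently of the numbers of marked points. These last two results also hold for deformed monotone Hurwitz numbers.}

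\bigskip\hrule
\tableofcontents
\bigskip\hrule
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\Sigma_{g,n}$ be a compact connected oriented surface of genus $g$ with $n\geq1$ boundary components, and mark $\mu_i\geq1$ points on the $i$th component. Write $|\mu|=\mu_1+\dots+\mu_n$, and let $\gamma$ be the permutation that sends each marked point to the next one along the boundary. A \emph{polygon diagram}, in the sense of Do, He and Mathews \cite{DHM}, is a family of disjoint embedded polygons whose vertices are the marked points, taken up to homeomorphisms fixing the boundary. Its polygons are the cycles of a permutation $\pi$, which is said to be \emph{non-crossing} on $\Sigma_{g,n}$.

Call a diagram \emph{filling} if every complementary region is a disc. A filling diagram is determined by $\pi$, and its regions correspond to the cycles of $\pi^{-1}\gamma$. The permutations that occur are those for which $\langle\pi,\gamma\rangle$ is transitive and
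\[
c(\pi)+c(\pi^{-1}\gamma)=|\mu|+2-2g-n,
\]
where $c$ counts cycles. These objects are also known as hypermaps or dessins d'enfant. Summing over them, put
\[
D_{g,n}(\mu)=\sum_\pi u^{c(\pi)}v^{c(\pi^{-1}\gamma)} .
\]
This is a symmetric homogeneous polynomial in $u$ and $v$, and we write $D_{g,n}(\mu;t)$ for its value at $(u,v)=(t,1)$. For example,
\begin{align*}
D_{0,1}(4;t)&=t(t+1)(t^2+5t+1), & D_{1,1}(5;t)&=5t(3t^2+8t+3),\\
D_{0,2}(2,2;t)&=2t(2t+1)(t+2), & D_{1,2}(4,2;t)&=40t(2t+1)(t+2).
\end{align*}
The polynomials $D_{0,1}$ are the Narayana polynomials. The case $n=1$ counts permutations of genus $g$ in the sense of Jacques \cite{Jac} and Cori--Hetyei \cite{CH}. The case $(g,n)=(0,2)$ counts the connected annular non-crossing permutations of Mingo--Nica \cite{MN}.

A second family is closely related. Consider the sequences $(a_1\,b_1),\dots,(a_m\,b_m)$ of $m=|\mu|+2g-2+n$ transpositions, with $a_i<b_i$ and $b_1\leq\dots\leq b_m$, that have product $\gamma$ and generate a transitive group. Let $H_{g,n}(\mu;t)$ count them with weight $t^{|\{b_1,\dots,b_m\}|}$. Up to a constant factor, this is the \emph{deformed monotone Hurwitz number} of \cite{CDM}.

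A polynomial is \emph{real-rooted} if it is zero or has only real zeros.

\begin{conjecture*}[Coulter--Do--Moskovsky \cite{CDM}]
For all $g$, $n$ and $\mu$, the polynomials $D_{g,n}(\mu;t)$ and $H_{g,n}(\mu;t)$ are real-rooted.
\end{conjecture*}

The conjecture rests on extensive computation. It implies that the counts are log-concave in the number of polygons, and that this number is distributed as a sum of independent Bernoulli variables. We know of no published proof that covers unbounded genus or an unbounded number of boundary components.

Our first result settles the conjecture for $D_{g,1}$. In fact the number of polygons and the genus can be controlled together. Throughout we write $s=u+v$ and $p=uv$, and $\HH$ is the open upper half-plane. Define polynomials $F_d$ by
\[
\sum_{g\geq0}h^gD_{g,1}(d)=p\,s^{d-1}F_d(p/s^2,\,h/s^2).
\]

\begin{theorem}\label{thm:one}
For every $d\geq1$, the polynomial $F_d$ has no zero in $\HH\times\HH$. Consequently $D_{g,1}(d;t)$ is real-rooted for all $g$ and $d$. So are $D_{g,n}(d,1,\dots,1;t)$ and $D_{g,n}(d,2,1,\dots,1;t)$, for all $g$, $n$ and $d$.
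\end{theorem}

The second result settles it for $D_{0,n}$. It comes from a closed formula, given in proposition \ref{prop:formula}.

\begin{theorem}\label{thm:planar}
The polynomial $D_{0,n}(\mu;t)$ is real-rooted for all $n$ and $\mu$.
\end{theorem}

Taking $\mu=(2,\dots,2)$ and applying Tutte's correspondence between quadrangulations and maps \cite{Tut} gives the following.

\begin{corollary}
For every $m$, the polynomial counting rooted planar maps with $m$ edges by their number of vertices is real-rooted.
\end{corollary}

The third result applies to every remaining surface, and to both families.

\begin{theorem}\label{thm:all}
Suppose $2g-2+n>0$. There is a constant $C$, depending only on $g$ and $n$, such that the following hold for every $\mu$, where $f$ is either $D_{g,n}(\mu;t)$ or $H_{g,n}(\mu;t)$ and is not the zero polynomial.
\begin{enumerate}
\item[(a)] Every zero of $f$ with $C|\mu|^{-2}\leq|t|\leq C^{-1}|\mu|^2$ is real and simple.
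\item[(b)] At most $C$ zeros of $f$, counted with multiplicity, are not real.
\item[(c)] If $\mu_1\geq C(1+\mu_2+\dots+\mu_n)$, then $f$ is real-rooted.
\end{enumerate}
\end{theorem}

Thus on each surface the conjecture holds for a positive proportion of all $\mu$. We do not prove it in full. For $D_{g,n}$, what remains is to locate the boundedly many zeros near $0$ and $\infty$ when $g\geq1$ and no boundary component dominates. An interlacing property is also conjectured in \cite{CDM}, and we do not address it.

The main discovery of \cite{DHM} is that the leading coefficients of polygon diagram counts are intersection numbers on $\overline{\mathcal M}_{g,n}$. The same is true of filling diagrams, and parts (a) and (b) of theorem \ref{thm:all} come from the positivity of these numbers. Part (c) also needs the full strength of theorem \ref{thm:one}.

The zeros of one-boundary counts in the \emph{genus} direction were studied by Stanley \cite{Sta} and by Cunden--Mezzadri--O'Connell--Simm \cite{CMOS}. Here the genus is fixed and the number of polygons varies. Our proof of theorem \ref{thm:one} adapts the ratio argument of Heilmann--Lieb \cite{HL} to complex weights with monotone arguments; weights with a common argument are treated by Leake--Ryder \cite{LR}. An auxiliary variable is likewise the key to the recent real-rootedness theorem of B\'erczi--Kiem \cite{BK}. The proof of theorem \ref{thm:planar} begins with the classical one-cut solution of Tutte's equation \cite{EyB}, and ends with a lemma of Lieb--Sokal \cite{LS}.

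\section{Preliminaries}\label{sec:prelim}

This section collects the facts used later. Those that are not quoted from the literature are proved in the appendix.

\subsection{Stable polynomials}

A polynomial is \emph{stable} if it does not vanish when all of its variables lie in $\HH$. Differentiating a stable polynomial, or setting a variable to zero, gives a stable polynomial or zero \cite{Wag}. We use this in the following form.

\begin{lemma}\label{lem:coeff}
Let $F(p,h)=\sum_gF_g(p)h^g$ be stable with real coefficients. Then every $F_g$ is real-rooted. If $F_{g-1}\neq0$, then $\operatorname{Im}(F_g/F_{g-1})\leq0$ on $\HH$.
\end{lemma}

\begin{lemma}\label{lem:LS}
Let $\sum_{j=0}^n\eta^jf_j(y)$ be a polynomial with no zero for $y\in\HH$ and $\eta\in-\HH$, and let $K\geq1$ be an integer. Then
\[
\sum_{j=0}^n\frac{f_j^{(j)}(y)}{(K+j)!}
\]
is either zero or has no zero in $\HH$.
\end{lemma}

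\subsection{Sums of Legendre polynomials}

Define homogeneous polynomials $\phi_j(a,b)$, and polynomials $M_k$, by
\[
\sum_{j\geq0}\phi_j\,y^j=\frac1{\sqrt{(1-ay)(1-by)}},\qquad M_k(x)=\sum_{j=0}^{k-1}\phi_j\,x^{k-1-j}.
\]
We set $M_k=0$ for $k\leq0$. At $(a,b)=(w,1)$, write
\[
S_k(w)=M_k(b),\qquad S_k^*(w)=M_k(a),\qquad\rho_k=S_k^*/S_k .
\]
The falling factorial $k(k-1)\cdots(k-\alpha+1)$ is denoted $\fall{k}{\alpha}$.

\begin{lemma}\label{lem:S}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] $S_k$ has degree $k-1$ and positive coefficients with sum $k$, and $S_k^*(w)=w^{k-1}S_k(1/w)$. It has no zero in $|w|\leq1$. Hence $|\rho_k|\leq1$ there, with equality for $|w|=1$.
\item[(ii)] For fixed $\alpha\geq1$ we have $\fall{k}{\alpha}S_{k-\alpha}=\big(k^\alpha+O(k^{\alpha-1})\big)S_k$, uniformly in $k$ and $|w|\leq1$.
\item[(iii)] $\displaystyle S_k'=\frac{S_k-S_k^*}{2(1-w)}$ and $\displaystyle w\,(S_k^*)'=(k-1)S_k^*-\frac{S_k-S_k^*}{2(1-w)}$.
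\item[(iv)] $(k-1)(1-|w|)\,|\rho_k(w)|\leq3$ for $|w|<1$.
\end{enumerate}
\end{lemma}

\subsection{Recursions}

Filling diagrams obey the same kind of recursion as the polygon diagrams of \cite{DHM}; see \cite{KZ}. Let $X=\{2,\dots,n\}$, and let $D_{g,n}$ vanish when an argument is zero. Apart from the initial value $D_{0,1}(1)=p$, we have
\begin{align}
D_{g,n}(\mu_1,\mu_X)&=s\,D_{g,n}(\mu_1-1,\mu_X)+\sum_{k\in X}\mu_k\,D_{g,n-1}(\mu_1+\mu_k-1,\mu_{X\setminus\{k\}})\nonumber\\
&\quad+\sum_{i+j=\mu_1-1}\bigg[D_{g-1,n+1}(i,j,\mu_X)+\sum_{\substack{g_1+g_2=g\\I\sqcup J=X}}D_{g_1,|I|+1}(i,\mu_I)\,D_{g_2,|J|+1}(j,\mu_J)\bigg].\label{eq:tutte}
\end{align}
In particular,
\begin{equation}\label{eq:small}
D_{g,n+1}(1,\mu)=|\mu|\,D_{g,n}(\mu),\qquad D_{g,2}(2,d)=d\,\big(s\,D_{g,1}(d)+D_{g,1}(d+1)\big).
\end{equation}
For one boundary component there is also a linear recursion, due to Adrianov \cite{Adr} and to Haagerup--Thorbj{\o}rnsen \cite{HT}. For $d\geq2$,
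\begin{align}
(d+1)D_{g,1}(d)&=(2d-1)\,s\,D_{g,1}(d-1)-(d-2)(u-v)^2D_{g,1}(d-2)\nonumber\\
&\quad+(d-1)^2(d-2)\,D_{g-1,1}(d-2).\label{eq:adrianov}
\end{align}

\section{One boundary component}

\subsection{Paths with monotone weights}

\begin{lemma}\label{lem:path}
Let $\lambda_1,\dots,\lambda_m\in\HH$ have monotone arguments. Define $Z_{-1}=Z_0=1$ and $Z_j=Z_{j-1}+\lambda_jZ_{j-2}$. Then $Z_m\neq0$.
\end{lemma}

\begin{proof}
The number $Z_m$ is the sum of $\prod_{j\in I}\lambda_j$ over the sets $I\subseteq\{1,\dots,m\}$ with no two consecutive elements. It is therefore unchanged when the sequence is reversed, and we may assume that the arguments are non-decreasing.

Put $R_j=Z_j/Z_{j-1}$, so that $R_0=1$ and $R_j=1+\lambda_j/R_{j-1}$. We claim that $R_j\neq0$ and $0\leq\arg R_j\leq\arg\lambda_j$ for $j\geq1$. By induction, $0\leq\arg R_{j-1}\leq\arg\lambda_j$. So both $1$ and $\lambda_j/R_{j-1}$ lie in the sector $0\leq\arg z\leq\arg\lambda_j$. This sector has angle less than $\pi$, so their sum is non-zero and lies in it too.
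\end{proof}

\begin{proof}[Proof of theorem \ref{thm:one}]
Set $s=1$, so that $(u-v)^2=1-4p$. By \eqref{eq:adrianov}, we have $F_1=F_2=1$ and
\begin{equation}\label{eq:F}
(d+1)F_d=(2d-1)F_{d-1}+(d-2)\big(4p-1+(d-1)^2h\big)F_{d-2}.
\end{equation}
Write $F_d=\widetilde F_d\prod_{j=2}^d\frac{2j-1}{j+1}$. Then $\widetilde F_1=\widetilde F_2=1$, and for $d\geq3$,
\[
\widetilde F_d=\widetilde F_{d-1}+\lambda_d\widetilde F_{d-2},\qquad\lambda_d=\frac{d(d-2)}{(2d-1)(2d-3)}\big(4p-1+(d-1)^2h\big).
\]
Let $p,h\in\HH$. As $j$ increases, the point $4p-1+(j-1)^2h$ moves along a ray contained in $\HH$, so its argument is monotone. By lemma \ref{lem:path}, $F_d$ is stable.

Write $F_d=\sum_gF_{d,g}(p)h^g$. Each $F_{d,g}$ is real-rooted by lemma \ref{lem:coeff}. With $G_d=F_d-F_{d-1}$, equation \eqref{eq:F} becomes
\begin{equation}\label{eq:G}
(d+1)d(d-1)\,G_d=d(d-1)(d-2)\Big(G_{d-1}+\big(4p+(d-1)^2h\big)F_{d-2}\Big),\qquad G_2=0.
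\end{equation}
Hence $F_d$ has non-negative coefficients, and the zeros of $F_{d,g}$ are at most $0$. Now
\[
D_{g,1}(d;t)=t\,(1+t)^{d-1-2g}\,F_{d,g}\big(t/(1+t)^2\big),
\]
and $t/(1+t)^2\leq0$ only for real $t$. So $D_{g,1}(d;t)$ is real-rooted.

For $d\geq2$, the sum $F_d+F_{d+1}$ is a positive multiple of $\widetilde F_d+\varepsilon\lambda_{d+1}\widetilde F_{d-1}$ for some $\varepsilon>0$. Rescaling a weight does not change its argument, so this sum is also stable. The last assertion of the theorem now follows from \eqref{eq:small}.
\end{proof}

\subsection{The limit near $t=0$}

The next result describes the smallest zeros as $d\to\infty$. That they remain \emph{simple} in the limit is what will allow us to add boundary components in section \ref{sec:general}.

\begin{proposition}\label{prop:edge}
For each $g\geq0$, the polynomials $d^{-4g}F_{d,g}(y/d^2)$ converge locally uniformly, as $d\to\infty$, to an entire function $\Gamma_g(y)$. We have $\Gamma_g(0)>0$, and every zero of $\Gamma_g$ is negative and simple.
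\end{proposition}

\begin{proof}
Sum \eqref{eq:G} twice over $d$ and use induction on $i+g$. This shows that the coefficient of $p^ih^g$ in $F_d$ is asymptotic to $A_{i,g}\,d^{2i+4g}$, where $A_{0,0}=1$ and
\begin{equation}\label{eq:A}
(2i+4g)(2i+4g+2)\,A_{i,g}=4A_{i-1,g}+A_{i,g-1}.
\end{equation}
Here terms with a negative index are zero. All the $A_{i,g}$ with $i,g\geq0$ are positive. Put $\Gamma_g(y)=\sum_iA_{i,g}y^i$.

A polynomial $a_0+a_1y+\cdots$ with $a_0>0$ and only negative zeros is bounded in modulus by $a_0\exp(a_1|y|/a_0)$. So the convergence is locally uniform. By Hurwitz's theorem, the zeros of $\Gamma_g$ are negative.

With $\theta=y\,\frac{d}{dy}$ and $\Gamma_{-1}=0$, equation \eqref{eq:A} says that
\[
(2\theta+4g)(2\theta+4g+2)\,\Gamma_g-4y\,\Gamma_g=\Gamma_{g-1}.
\]
Suppose that $\Gamma_g$ vanishes to order $m\geq2$ at $y_0<0$. Then the left side vanishes at $y_0$ to order exactly $m-2$. This is impossible for $g=0$. For $g\geq1$, it means that $\Gamma_g/\Gamma_{g-1}$ has a double zero at $y_0$, so its imaginary part takes both signs in $\HH$. But theorem \ref{thm:one} and lemma \ref{lem:coeff} give $\operatorname{Im}(\Gamma_g/\Gamma_{g-1})\leq0$ on $\HH$, a contradiction.
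\end{proof}

\section{Genus zero}

\subsection{The generating series}

By homogeneity we may assume in this section that $u-v=1$. We write $y=u+v$, so that $4p=y^2-1$. Let $P_l$ be the Legendre polynomials, and put
\[
Q_l(y)=\tfrac1l\,(y^2-1)\,P_{l-1}'(y).
\]
The standard Legendre identities give
\begin{equation}\label{eq:legendre}
Q_l=P_l-yP_{l-1},\qquad Q_l'=(l-1)P_{l-1}.
\end{equation}
Take finitely many formal variables $q_1,q_2,\dots$, and define power series $\delta$ and $\xi$ by
\begin{equation}\label{eq:system}
\delta=1+\sum_lq_l\,\delta^lP_{l-1}(\xi),\qquad\xi=y+\sum_lq_l\,\delta^lQ_l(\xi).
\end{equation}

\begin{lemma}\label{lem:onecut}
With $d=|\mu|$,
\[
\frac{\partial^n}{\partial q_{\mu_1}\cdots\partial q_{\mu_n}}\,\delta^2(\xi^2-1)\bigg|_{q=0}=\frac{4d(d+1)}{\mu_1\cdots\mu_n}\,D_{0,n}(\mu).
\]
\end{lemma}

\begin{proof}
Let $W_k=\sum_{n\geq0}\frac1{n!}\sum_\mu D_{0,n+1}(k,\mu)\prod_i\frac{q_{\mu_i}}{\mu_i}$, so that $W_0=0$. By \eqref{eq:tutte}, these series are the unique solution of
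\begin{equation}\label{eq:W}
W_{k+1}=yW_k+\sum_{i+j=k}W_iW_j+\sum_lq_lW_{k+l}+p\,\delta_{k,0}\qquad(k\geq0).
\end{equation}

Put $U=x-\sum_lq_lx^l$ and $R=\sqrt{x^2-2\delta\xi x+\delta^2}$, expanded at $x=\infty$. Then $1/R=\sum_j\delta^jP_j(\xi)x^{-j-1}$. Let $M$ be the polynomial part of $U/R$. By \eqref{eq:legendre}, the system \eqref{eq:system} says that $\delta M(0)=1$ and that the coefficient of $x^{-1}$ in $U/R$ is $y$. Hence
\[
W=\tfrac12(U-y-MR)
\]
contains only negative powers of $x$. Moreover $(U-y-2W)^2=M^2R^2$ is a polynomial with constant term $1=y^2-4p$. So $W^2-(U-y)W$ is a polynomial with constant term $-p$. This is equation \eqref{eq:W} for the coefficients of $W$, and therefore $W=\sum_kW_kx^{-k}$.

Write $\partial=\partial/\partial q_1$. The expression $R\,\partial(MR)=R^2\partial M+\frac12M\,\partial(R^2)$ is a polynomial, with constant term $\delta\,\partial(\delta M(0))=0$. It also equals $R\,(-x-2\,\partial W)$, whose constant term is $\frac12\delta^2(\xi^2-1)-2\,\partial W_1$. Thus $\delta^2(\xi^2-1)=4\,\partial W_1$. Finally, $D_{0,n+2}(1,1,\mu)=d(d+1)D_{0,n}(\mu)$ by \eqref{eq:small}.
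\end{proof}

\subsection{A closed formula}

Define polynomials in $y$ and $\eta$ by
\[
\Pi=\prod_{i=1}^n\big(P_{\mu_i-1}+\eta\,Q_{\mu_i}\big),\qquad
\Theta=\sum_{i=1}^n\frac{\mu_i\,Q_{\mu_i}}{P_{\mu_i-1}+\eta\,Q_{\mu_i}}\cdot\Pi,
\]
and let
\[
\Lambda=(y^2-1)(3\Pi+\eta\,\Theta)+y\,\Theta=\sum_{j=0}^n\eta^j\Lambda_j(y).
\]

\begin{proposition}\label{prop:formula}
With $d=|\mu|$, $u-v=1$ and $y=u+v$,
\[
D_{0,n}(\mu)=\frac{(d-1)!\;\mu_1\cdots\mu_n}2\,\sum_{j=0}^n\frac{\Lambda_j^{(j)}(y)}{(d+3-n+j)!}.
\]
\end{proposition}

\begin{proof}
Change variables to $\tilde q_l=q_l\delta^l$. Put $A=\sum_l\tilde q_lP_{l-1}$ and $B=\sum_l\tilde q_lQ_l$, so that \eqref{eq:system} reads
\[
\delta=1+A(\xi),\qquad\xi=y+B(\xi).
\]
Let $\mathcal E=\sum_ll\,\tilde q_l\,\partial/\partial\tilde q_l$. Write $\dot A$ and $\dot B$ for the result of applying $\mathcal E$ with the argument of $A$ or $B$ held fixed. Then $\mathcal E\xi=\dot B/(1-B')$, and $B'=\dot A-A$ by \eqref{eq:legendre}.

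Replace $q_l$ by $z^lq_l$. Then $\tilde q_l=Z^lq_l$, where $Z=z\delta$. Lagrange inversion in $z$ shows that the left side of lemma \ref{lem:onecut} is obtained by applying $\prod_i\partial/\partial\tilde q_{\mu_i}$, at $\tilde q=0$, to
\[
\frac{\delta^{d+2}}{d+2}\,(2+\mathcal E)(\xi^2-1)=\frac2{d+2}\cdot\frac{G(\xi)}{1-B'(\xi)},
\]
where
\[
G(y)=(1+A)^{d+2}\Big((y^2-1)(1+A-\dot A)+y\,\dot B\Big).
\]
A second use of Lagrange inversion gives
\[
\frac{G(\xi)}{1-B'(\xi)}=\sum_{j\geq0}\frac{d^j}{dy^j}\,\frac{G(y)B(y)^j}{j!}.
\]

For $J\subseteq\{1,\dots,n\}$, put $\Pi_J=\prod_{i\in J}Q_{\mu_i}\prod_{i\notin J}P_{\mu_i-1}$ and $|\mu_J|=\sum_{i\in J}\mu_i$. Also put $m_j=(d+2)!/(d+3-n+j)!$. Distributing the $n$ derivatives among the factors, we find
\begin{align*}
(1+A)^{d+2}(1+A-\dot A)\frac{B^j}{j!}&\ \longmapsto\ m_j\sum_{|J|=j}\big(d+3-|\mu_{J^c}|\big)\Pi_J=m_j\,[\eta^j]\,(3\Pi+\eta\,\Theta),\\
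(1+A)^{d+2}\,\dot B\,\frac{B^j}{j!}&\ \longmapsto\ m_j\sum_{|J|=j+1}|\mu_J|\,\Pi_J=m_j\,[\eta^j]\,\Theta .
\end{align*}
So $GB^j/j!$ is sent to $m_j\Lambda_j$. The formula now follows from lemma \ref{lem:onecut}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:planar}]
If every $\mu_i$ is $1$, then $D_{0,n}(\mu;t)=(n-1)!\,t$ by \eqref{eq:small}. Suppose otherwise, and let $y\in\HH$ and $\eta\in-\HH$.

We have $Q_1=0$ and $P_0=1$. For $l\geq2$, the $l-1$ zeros of $P_{l-1}$ separate the $l$ zeros of $Q_l$. So $P_{l-1}/Q_l$ is a sum of simple fractions with real poles and positive residues, and its value at $y$ lies in $-\HH$. It follows that $\Pi\neq0$ and that
\[
\frac\Theta\Pi=\sum_{\mu_i\geq2}\frac{\mu_i}{\eta+P_{\mu_i-1}/Q_{\mu_i}}\in\HH .
\]
Now
\[
\Lambda=(y^2-1)\,\Theta\,\Big(\frac{3\Pi}\Theta+\eta+\frac y{y^2-1}\Big),
\]
and all three terms in the bracket lie in $-\HH$. Hence $\Lambda\neq0$.

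By lemma \ref{lem:LS} and proposition \ref{prop:formula}, $D_{0,n}(\mu)$ is a real-rooted polynomial in $y$. By homogeneity, its zeros in $t$ are given by $y=(t+1)/(t-1)$, and so they are real.
\end{proof}

\section{Arbitrary surfaces}\label{sec:general}

Fix $g$ and $n$ with $\chi=2g-2+n>0$. Put $N=3g-3+n$ and $L=|\mu|$. Implied constants depend only on $g$ and $n$.

The polynomial $H_{g,n}(\mu;t)$ is palindromic \cite{CDM} and divisible by $t$. It is therefore the value at $(u,v)=(t,1)$ of a symmetric homogeneous polynomial of degree $L$ that is divisible by $uv$. We treat the two families together. Let $f_\mu$ denote $D_{g,n}(\mu)$ when $\kappa=1$, and this homogeneous form of $H_{g,n}(\mu;t)$ when $\kappa=2$.

Put
\[
r=\sqrt{uv},\qquad a=s-2r,\qquad b=s+2r,\qquad w=\frac ab=\Big(\frac{1-\sqrt t}{1+\sqrt t}\Big)^2,
\]
where $\operatorname{Re}\sqrt t\geq0$. Then $|w|=1$ if $t<0$, and $|w|<1$ if $t\notin(-\infty,0]$. We write $f_\mu(w)$ for the value of $f_\mu$ at $(a,b)=(w,1)$, where $r=(1-w)/4$. This is a real polynomial in $w$. Since $f_\mu$ is symmetric in $a$ and $b$, its non-zero roots are invariant under $w\mapsto1/\bar w$.

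\subsection{Structure of the counts}

Both families are governed by the topological recursion of \cite{EO}. Take the spectral curve
\[
x=s+rX,\qquad X=z+\frac1z,\qquad\omega_{0,1}=\frac{r\,dx}{z\,x^\kappa},\qquad\omega_{0,2}=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\]
Then the correlation differential has the expansion
\begin{equation}\label{eq:TR}
\omega_{g,n}=\pm\sum_\mu f_\mu\prod_{i=1}^nx_i^{-\mu_i-1}dx_i
\end{equation}
at $z_1=\dots=z_n=\infty$. For $\kappa=1$ this is due to Kazarian--Zograf \cite{KZ}. For $\kappa=2$ it is proved in \cite{CDM}, where the coordinate is $1/x$ and $\omega_{0,1}$ differs from ours by a sign and by a differential in $x$ alone.

For $\alpha=(\alpha_1,\dots,\alpha_n)$ with $|\alpha|=N$, let $I_\alpha=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{\alpha_1}\cdots\psi_n^{\alpha_n}$. These numbers are non-negative, and $I_{(N,0,\dots,0)}>0$. Hence
\begin{equation}\label{eq:K}
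K(\mu)=\sum_{|\alpha|=N}I_\alpha\,\mu_1^{\alpha_1}\cdots\mu_n^{\alpha_n}\asymp L^N .
\end{equation}

\begin{proposition}\label{prop:structure}
Write $b_+=b$ and $b_-=a$. There are polynomials $c_{\sigma,\alpha}(s,r)$, independent of $\mu$, such that
\begin{equation}\label{eq:structure}
r^{2\chi-n}f_\mu=\pm\sum_{\sigma\in\{\pm\}^n}\ \sum_{|\alpha|\leq N}c_{\sigma,\alpha}(s,r)\prod_{i=1}^nr^{\alpha_i}\,\fall{\mu_i}{\alpha_i}\,M_{\mu_i-\alpha_i}(b_{\sigma_i}).
\end{equation}
The values $c_{\sigma,\alpha}(1,0)$ do not depend on $\kappa$. If $|\alpha|=N$, then $c_{\sigma,\alpha}=0$ unless all the $\sigma_i$ agree. When they all equal $\pm$, we have $c_{\sigma,\alpha}=\nu_\pm\,b_\pm^{\kappa\chi}I_\alpha$, for constants with $|\nu_+|=|\nu_-|\neq0$.
\end{proposition}

\begin{proof}
Let $e_{\pm,\alpha}=d\big((-d/dX)^\alpha\frac1{z\mp1}\big)$. This differential has a pole of order $2\alpha+2$ at $z=\pm1$, and of order at most $2\alpha$ at $z=\mp1$. The $e_{\pm,\alpha}$ form a basis of the differentials that are odd under $z\mapsto1/z$ and have poles only at $\pm1$. In each variable, $\omega_{g,n}$ lies in this space \cite{EO}.

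The recursion kernel is $r^{-2}(s+rX)^\kappa$ times a kernel that does not involve $s$, $r$ or $\kappa$. By induction on $\chi$,
\[
r^{2\chi}\omega_{g,n}=\sum_{\sigma,\alpha}c_{\sigma,\alpha}(s,r)\prod_ie_{\sigma_i,\alpha_i}(z_i),
\]
where the $c_{\sigma,\alpha}$ are polynomials whose values at $(1,0)$ do not depend on $\kappa$.

By \cite{Ey,DOSS}, $\omega_{g,n}$ is a sum of integrals over the strata of $\overline{\mathcal M}_{g,n}$, with a branch point assigned to each component of the stable curve. Therefore only terms with $|\alpha|\leq N$ occur. The terms with $|\alpha|=N$ come from the stable graph with no edges, and they are the Airy correlators at the two branch points separately.

Near $z=1$, put $\zeta^2=X-2$. The leading part of $e_{+,\alpha}$ is $-2^{-\alpha}(2\alpha+1)!!\,\zeta^{-2\alpha-2}d\zeta$. The leading part of $\omega_{0,1}(z)-\omega_{0,1}(1/z)$ is a constant times $r^2b^{-\kappa}\zeta^2d\zeta$. So the top coefficients at $z=1$ are $\nu_+b^{\kappa\chi}I_\alpha$ with $\nu_+\neq0$. The symmetry $(z,r)\mapsto(-z,-r)$ gives those at $z=-1$.

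Finally, at $z=\infty$,
\[
e_{\pm,0}=\frac{-r\,dx}{(x-b_\pm)\sqrt{(x-a)(x-b)}}=-r\sum_kM_k(b_\pm)\,x^{-k-1}dx.
\]
Since $d/dX=r\,d/dx$, we obtain $e_{\pm,\alpha}=-r^{\alpha+1}\sum_k\fall{k}{\alpha}M_{k-\alpha}(b_\pm)\,x^{-k-1}dx$. Now compare coefficients in \eqref{eq:TR}.
\end{proof}

\subsection{Zeros away from $w=1$}

\begin{proposition}\label{prop:bulk}
There is a constant $C_0$ such that every zero of $f_\mu(w)$ with $|w|\leq1$ and $L|1-w|\geq C_0$ is simple and lies on the unit circle.
\end{proposition}

\begin{proof}
We may assume that $\mu_1$ is the largest part. Suppose $|w|\leq1$ and $L|1-w|\geq1$, and divide \eqref{eq:structure} by $r^N\prod_iS_{\mu_i}(w)$. By lemma \ref{lem:S}(i) and (ii), the terms with $|\alpha|<N$ contribute $O(L^{N-1}/|1-w|)$. We obtain
\begin{equation}\label{eq:bulk}
\pm\frac{r^{2\chi-n-N}f_\mu(w)}{\prod_iS_{\mu_i}}=\nu_+K(\mu)+\nu_-w^{\kappa\chi}\sum_{|\alpha|=N}I_\alpha\prod_i\frac{\fall{\mu_i}{\alpha_i}S^*_{\mu_i-\alpha_i}}{S_{\mu_i}}+O\Big(\frac{L^{N-1}}{|1-w|}\Big).
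\end{equation}
Apply lemma \ref{lem:S}(iv) to the factor with $i=1$, and use \eqref{eq:K}. This gives a constant $T$ such that
\begin{equation}\label{eq:inside}
\Big|\frac{r^{2\chi-n-N}f_\mu(w)}{\prod_iS_{\mu_i}}\Big|\geq\tfrac12|\nu_+|\,K(\mu)\qquad\text{whenever }L(1-|w|)\geq T.
\end{equation}

Suppose the proposition is false. Then there is a sequence of tuples $\mu$ and of zeros $w_*$ that violate its conclusion, with $L|1-w_*|\to\infty$. By \eqref{eq:inside}, $L(1-|w_*|)<T$. Put $\omega=w_*/|w_*|$ and $w=\omega e^{\tau/L}$. Then $L|1-\omega|\to\infty$, and $w_*$ corresponds to a bounded value of $\tau$.

In the variable $\tau$, the linear system of lemma \ref{lem:S}(iii) has coefficients $o(1)$, apart from the term $\frac{k-1}LS_k^*$. By Gronwall's inequality,
\[
S_k(w)=S_k(\omega)\big(1+o(1)\big),\qquad S_k^*(w)=S_k(\omega)\big(\rho_k(\omega)e^{k\tau/L}+o(1)\big),
\]
uniformly for $1\leq k\leq L$ and bounded complex $\tau$. Also $r(w)/r(\omega)\to1$. Since $S_k^*(\omega)=\omega^{k-1}\overline{S_k(\omega)}$, lemma \ref{lem:S}(ii) gives
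\[
\fall{k}{\alpha}S^*_{k-\alpha}(\omega)=\big(k^\alpha\omega^{-\alpha}\rho_k(\omega)+O(k^{\alpha-1})\big)S_k(\omega)\qquad(\alpha\geq1).
\]
Substituting these estimates into \eqref{eq:structure} yields
\[
\pm\frac{r(\omega)^{2\chi-n-N}f_\mu(\omega e^{\tau/L})}{\nu_+K(\mu)\prod_iS_{\mu_i}(\omega)}=1+\varepsilon e^\tau+o(1),\qquad\varepsilon=\frac{\nu_-}{\nu_+}\,\omega^{\kappa\chi-N}\prod_i\rho_{\mu_i}(\omega).
\]
Here $|\varepsilon|=1$, and we may assume that $\varepsilon$ converges. The zeros of the limit function are simple and purely imaginary. By Hurwitz's theorem, each has a neighbourhood, symmetric about the imaginary axis, that eventually contains exactly one zero of $f_\mu(\omega e^{\tau/L})$. That zero is simple. It is also imaginary, because the zeros are invariant under $\tau\mapsto-\bar\tau$. This contradicts the choice of $w_*$.
\end{proof}

\subsection{Zeros near $w=1$}

For $\ell\geq\max_i\mu_i$, consider the entire function
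\[
\Phi_\mu(\tau)=\frac{r^{2\chi-n}f_\mu(w)}{\mu_1\cdots\mu_n},\qquad w=e^{\tau/\ell}.
\]
By \eqref{eq:structure}, it is a sum of terms $\pm c_{\sigma,\alpha}(s,r)$, each multiplied by one factor
\begin{equation}\label{eq:factor}
r^{\alpha_i}\,\fall{\mu_i}{\alpha_i}\,\frac{S_{\mu_i-\alpha_i}(w)}{\mu_i}\qquad\text{or}\qquad r^{\alpha_i}\,\fall{\mu_i}{\alpha_i}\,\frac{S^*_{\mu_i-\alpha_i}(w)}{\mu_i}
\end{equation}
for each $i$. On a fixed disc in the $\tau$-plane we have $r=O(1/\ell)$. By lemma \ref{lem:S}(i), both $|S_k(w)/k-1|$ and $|S_k^*(w)/k-1|$ are at most $e^{k|\tau|/\ell}-1$. So the factors \eqref{eq:factor} are bounded on such a disc. Moreover, if $\mu_i/\ell\to0$, then the $i$th factor tends to $1$ when $\alpha_i=0$ and to $0$ otherwise.

\begin{proposition}\label{prop:cone}
Suppose that $\mu_1/(1+\mu_2+\dots+\mu_n)\to\infty$. Then, locally uniformly in $\tau$,
\[
\frac{f_\mu(e^{\tau/\mu_1})}{\mu_1^{4g-4+n}\,\mu_1\cdots\mu_n}\longrightarrow\pm\frac{\tau^2}{16}\,e^{\tau/2}\,\Gamma_g\Big(\frac{\tau^2}{16}\Big).
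\]
\end{proposition}

\begin{proof}
Take $\ell=\mu_1=d$. We have $(s,r)\to(1,0)$, and $c_{\sigma,\alpha}(1,0)$ does not depend on $\kappa$. By the remarks above, $\Phi_\mu$ therefore agrees, up to sign and an error $o(1)$, with the function attached to $\kappa=1$ and the tuple $(d,1,\dots,1)$. By \eqref{eq:small}, the latter function is
\[
r^{4g-4+n}\,d^{\,n-2}\,D_{g,1}(d)\,\big(1+o(1)\big).
\]
Now $D_{g,1}(d)=r^2s^{d-1-2g}F_{d,g}(r^2/s^2)$, while $rd\to-\tau/4$ and $s^d\to e^{\tau/2}$. Proposition \ref{prop:edge} gives the stated limit locally uniformly on $\tau\neq0$. The functions are entire, so the maximum principle extends the convergence across $\tau=0$.
\end{proof}

We can now complete the proof of the last theorem of the introduction.

\begin{proof}[Proof of theorem \ref{thm:all}]
(a) We have
\[
|1-w|=\frac{4|t|^{1/2}}{|1+\sqrt t|^2}\geq\min\big(|t|^{1/2},|t|^{-1/2}\big),
\]
and $t\mapsto w$ is locally biholomorphic along the negative axis. So (a) follows from proposition \ref{prop:bulk}.

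(b) The degree of $f$ is at most $L$, so we may assume that $L$ is large. Take $\ell=L$. By proposition \ref{prop:bulk}, the non-real zeros of $f$ give zeros of $\Phi_\mu$ in a fixed disc, with at most two values of $t$ for each $\tau$. The functions $\Phi_\mu$ are uniformly bounded on every disc.

At $\tau=-2T$, the estimate \eqref{eq:inside} applies. There $|r|\asymp1/L$, and $S_k(w)\geq ke^{-2T}$ for $k\leq L$. Together with \eqref{eq:K}, this bounds $|\Phi_\mu(-2T)|$ below by a positive constant. Jensen's formula now bounds the number of zeros in the fixed disc.

(c) Suppose that no constant works. Then there is a sequence of tuples as in proposition \ref{prop:cone}, with zeros $w_*$ satisfying $|w_*|<1$. By proposition \ref{prop:bulk}, $w_*=e^{\tau_*/\mu_1}$ with $\tau_*$ bounded and $\operatorname{Re}\tau_*<0$. Along a subsequence, $\tau_*$ converges to a zero $\tau_\infty$ of the limit function in proposition \ref{prop:cone}.

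If $\tau_\infty\neq0$, then it is imaginary and simple by proposition \ref{prop:edge}. But the two distinct zeros $\tau_*$ and $-\bar\tau_*$ both tend to it, contradicting Hurwitz's theorem.

If $\tau_\infty=0$, then it has order exactly two, as $\Gamma_g(0)>0$. But $r^2$ divides $f_\mu$, so $f_\mu(e^{\tau/\mu_1})$ already has a double zero at $\tau=0$. The further zero $\tau_*$ again contradicts Hurwitz's theorem.
\end{proof}

\appendix

\section{Proofs of the preliminary lemmas}

\begin{proof}[Proof of lemma \ref{lem:coeff}]
The polynomial $g!\,F_g=\partial_h^gF|_{h=0}$ is stable or zero. Since it is real, it is real-rooted.

Suppose $F_{g-1}\neq0$ and fix $p\in\HH$. The zeros $h_i$ of $\partial_h^{g-1}F(p,h)$ are non-zero and satisfy $\operatorname{Im}h_i\leq0$. Its logarithmic derivative at $h=0$ is $gF_g/F_{g-1}=-\sum_i1/h_i$, which has non-positive imaginary part.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:LS}]
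Fix $y\in\HH$. The zeros $\zeta_i$ of $\sum_jf_j(y)\zeta^{n-j}$ satisfy $\operatorname{Im}\zeta_i\leq0$. If $\varphi(\eta)$ is a non-constant polynomial with no zero in $-\HH$, then $\varphi'/\varphi\in\HH$ on $-\HH$. So $\varphi'-\zeta_i\varphi$ has no zero in $-\HH$ either. Apply these operators in turn to $\eta^{K+n}$; the degree never drops below $K$. We find that
\[
\sum_jf_j(y)\,\partial_\eta^{\,n-j}\eta^{K+n}=(K+n)!\,\eta^K\sum_j\frac{\eta^jf_j(y)}{(K+j)!}
\]
has no zero for $\eta\in-\HH$.

We now use the following result of Lieb and Sokal \cite[prop.~2.2]{LS}. If $\sum_jz_1^jg_j(z_2)$ has no zero with $\operatorname{Re}z_1>0$ and $\operatorname{Re}z_2>0$, then $\sum_jg_j^{(j)}(z)$ is either zero or has no zero with $\operatorname{Re}z>0$. Substituting $\eta=-iz_1$ and $y=iz_2$ gives the lemma.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:S}]
We have
\begin{equation}\label{eq:Mgf}
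\sum_{k\geq1}M_k(b)\,y^{k-1}=(1-ay)^{-1/2}(1-by)^{-3/2},
\end{equation}
and $M_k(a)$ is obtained by exchanging $a$ and $b$.

(i) The coefficient of $w^i$ in $S_k$ is $\binom{i-1/2}i\binom{k-i-1/2}{k-1-i}$. These numbers are positive and strictly decreasing in $i$, and setting $a=b=1$ in \eqref{eq:Mgf} shows that their sum is $k$. By the Enestr\"om--Kakeya theorem, $S_k$ has no zero in $|w|\leq1$. The formula for $S_k^*$ follows by homogeneity, and the bound on $\rho_k$ by the maximum principle.

(ii) By \eqref{eq:Mgf}, $\partial_b\phi_k=\frac12M_k(b)$ and $\partial_a\phi_k=\frac12M_k(a)$. Euler's identity gives $2k\phi_k=S_k+wS_k^*$, so $|\phi_k|\leq|S_k|/k$ for $|w|\leq1$. As $S_{k+1}=S_k+\phi_k$, we have $|S_{k+1}/S_k-1|\leq1/k$. Also $|S_2/S_1|=|3+w|/2\geq1$. Hence $S_{k-1}/S_k=1+O(1/k)$ for all $k$, and the claim follows.

(iii) The three expressions
\[
\partial_aM_k(b),\qquad\partial_bM_k(a),\qquad\frac{M_k(b)-M_k(a)}{2(b-a)}
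\]
all equal the coefficient of $y^{k-1}$ in $\frac y2(1-ay)^{-3/2}(1-by)^{-3/2}$. This gives the first equation. The second follows from Euler's identity for $M_k(a)$.

(iv) By (iii),
\[
(k-1)\rho_k=w\rho_k'+\frac{(1-\rho_k)(1+w\rho_k)}{2(1-w)}.
\]
Since $|\rho_k|\leq1$ on the disc, Cauchy's estimate gives $|\rho_k'|\leq1/(1-|w|)$. The last term is at most $2/(1-|w|)$ in modulus.
\end{proof}

\end{document}
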